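# Equilibrium dynamics of the XX chain from determinants of polylogarithmic size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every multi-time spin correlation function of the infinite XX chain is approximated by an explicit factor times a finite determinant whose size is polylogarithmic in the distances, the times and the inverse accuracy. The error is bounded rigorously, and it is measured relative to the exponentially small thermal envelope of the correlation function. One formula covers the space-like and time-like regimes, the light cone, all magnetic fields and arbitrarily low temperatures. As consequences, the correlation functions obey a uniform exponential bound and can be computed in a time polynomial in the number of digits of their arguments.

## I. Introduction

The XX chain is equivalent to free Fermions [1], but its transverse spin operators carry Jordan-Wigner strings. Their dynamical correlation functions are therefore given by Pfaffians [2,3], of a size that grows linearly with the distance $m$ and the time $t$.

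For the infinite chain, Colomo et al. [4] expressed the two-point function through Fredholm determinants. Its et al. [5] derived its asymptotics along rays $m/t=\mathrm{const}$ for fields $h<4J$, and Jie [6] treated $h>4J$. The space-like amplitude and the high-temperature behavior were found in [7,8]. Recent work gives detailed asymptotics for related determinants of the Bose gas [9,10] and of the critical Ising chain [11]. Each of these results concerns a limit.

Evaluation at arbitrary $m$ and $t$ was taken up by Göhmann, Kozlowski, Sirker and Suzuki [12], whose paper is our starting point. They obtained a new Fredholm determinant for the two-point function and discretized it, following Bornemann [13], on contours adapted to each regime. Their scheme has no error estimate that is uniform in $m$ and $t$. The matrix has to be enlarged as time grows, and difficulties are reported near the light cone, at low temperature, and once the correlation function has become very small.

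Two other developments are close to our subject. Olver and Trogdon [14] gave sufficient conditions for the numerical solution of a deformed Riemann-Hilbert problem to remain accurate at large parameters. These involve bounds on inverse operators, which we do not have uniformly in the present problem. For quantum impurity models it is known that the two-point function of a free bath can be reproduced by polylogarithmically many modes [15,16]. Those are absolute error bounds, and they do not resolve an exponentially small string determinant.

Here we replace the determinant of [12] by one of size $O(\ln^{4+\kappa}(m+Jt))$, for any $\kappa>0$ at fixed accuracy. The accuracy refers to the exponentially small envelope, and the estimate is uniform in all regimes. The construction applies to any number of spins at arbitrary times and in any order. It rests on the observation that almost all windings of the phases $e^{i(mp+t\epsilon(p))}$ can be deleted, each at the price of an explicit factor.

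The proof borrows several ideas. Triangular factorization of an oscillatory matrix is the basis of the Deift-Zhou method [17]. Its version for non-analytic phases is due to Varzugin and Do [18]. The explicit factor is computed with the standard cocycle of a loop group [19]. The new steps are the deletion of windings and a two-stage error estimate that needs no bound on an inverse.

Section II states the result. Sections III and IV prepare the estimates and the operators, and Sections V and VI contain the proof. The cost of the evaluation is treated in Section VII and the relation to known asymptotics in Section VIII. Two calculations are placed in appendices.

## II. A representation of the correlation functions by a small determinant

The Hamiltonian is

$$
\mathcal H=J\sum_l(\sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1})-\frac h2\sum_l\sigma^z_l,\qquad J>0,\ h\ge0. \tag{1}
$$

In the thermodynamic limit at temperature $T>0$ we study

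$$
\mathcal G=\langle\sigma^{\alpha_1}_{m_1}(t_1)\cdots\sigma^{\alpha_k}_{m_k}(t_k)\rangle,\qquad \alpha_j=\pm,\quad m_j\in\mathbb Z,\quad t_j\in\mathbb R. \tag{2}
$$

The function of [12] is the case $k=2$. Space-time points may coincide, so that $\sigma^z=[\sigma^+,\sigma^-]$ is included.

By conservation of magnetization we may assume that $k$ is even and that both sets $I_\pm=\{j:\alpha_j=\pm\}$ have $k/2$ elements. Let $i_1<i_2<\cdots$ be the elements of $I_-$ and $j_1<j_2<\cdots$ those of $I_+$. Put

$$
\varsigma=(-1)^{m_1+\dots+m_k}(-2)^{-k/2}\operatorname{sgn}(i_1,j_1,i_2,j_2,\dots).
$$

We need the following functions of $p\in\mathbb R/2\pi\mathbb Z$:

$$
\epsilon=h-4J\cos p,\qquad n=\frac1{1+e^{\epsilon/T}},\qquad a=1-2n=\tanh\frac{\epsilon}{2T},
$$

$$
E_j=e^{i(m_jp+t_j\epsilon)},\qquad v_j=-iE_j'/E_j=m_j+4Jt_j\sin p. \tag{3}
$$

The size of the problem is measured by any number $X$ such that

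$$
X\ge3+\max_j|m_j|+J\max_j|t_j|+T/J,\qquad \ell=\ln X.
$$

We fix a number $s>1$. The letters $C,c,K$ denote positive constants that depend only on $k$ and $s$ and may change from line to line. The sign $\asymp$ means equality up to such constants.

### A. The envelope

Let $Z$ be the set of real parts of all complex zeros of $\epsilon$ and of the non-constant differences $v_i-v_j$. It has between $1$ and $k(k-1)+2$ points on the circle. Let $d(p)$ be the distance from $p$ to $Z$.

The points of $Z$ cut the circle into open arcs, and on each arc the order of the $v_j$ is fixed. Write $v_{(1)}\le\dots\le v_{(k)}$ and let $r_j$ be the position of $v_j$ in this list. Identical functions are ordered in any fixed way. Define the gaps $\gamma_r$ and the exponent $\Phi$ by

$$
\gamma_r=v_{(r+1)}-v_{(r)},\qquad
\Phi=-\sum_{r\ \mathrm{odd}}\int\frac{dp}{2\pi}\,\gamma_r\ln|a|. \tag{4}
$$

We call $e^{-\Phi}$ the envelope.

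### B. Phases with few windings

Let $f_0(u)=\exp(-u^{-1/(s-1)})$ for $u>0$ and $f_0(u)=0$ otherwise. Set

$$
f_1(u)=\frac{f_0(u)}{f_0(u)+f_0(1-u)},\qquad \eta(u)=f_1(u+1)-f_1(u).
$$

On an arc $(x,x')$ put

$$
u(p)=\ln\frac{p-x}{x'-p},\qquad \eta_\nu(p)=\eta(u(p)-\nu),\qquad \nu\in\mathbb Z.
$$

The $\eta_\nu$ form a partition of unity. Their supports $|u-\nu|\le1$ will be called cells.

Let $M$ be a positive integer. For every cell and every gap, let $\Theta_{\nu r}=\int\eta_\nu\gamma_r\,dp/2\pi$ and choose an integer $w_{\nu r}\ge0$ with

$$
\min(\Theta_{\nu r},M)\le\Theta_{\nu r}-w_{\nu r}\le M+2. \tag{5}
$$

One choice is $w_{\nu r}=\max(0,\lfloor\Theta_{\nu r}\rfloor-M)$. This is the number of windings to be deleted. On each arc define

$$
\omega_r=\gamma_r\!\!\sum_{\nu:\,w_{\nu r}>0}\!\frac{w_{\nu r}}{\Theta_{\nu r}}\eta_\nu,\qquad
\phi_r(p)=\exp\Big(i\int_x^p\omega_r\Big),\qquad
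\hat E_j=E_j\prod_{r<r_j}\phi_r^{-1}. \tag{6}
$$

Only finitely many $w_{\nu r}$ are positive, and $\phi_r=1$ outside the corresponding cells. Hence $\hat E_j$ is smooth on the circle. The new gaps are $\hat\gamma_r=\gamma_r-\omega_r\ge0$. The deletion will be compensated by the factor

$$
\Lambda_M=\exp\Big(\sum_{r\ \mathrm{odd}}\int\frac{dp}{2\pi}\,\omega_r\ln a\Big), \tag{7}
$$

where $\ln a=\ln|a|+i\pi$ for $a<0$.

### C. The matrix

Let $K_0$ be a positive integer, to be fixed in Lemma 5. List the points

$$
(1-2^{-\mu})e^{ix},\qquad x\in Z,\quad \mu=0,\dots,\lceil\log_2X\rceil,
$$

each repeated $K_0M$ times, as $z_1=0,z_2,\dots,z_{N/2}$. Thus $N\le CM\ell$. With $z=e^{ip}$ and $1\le l\le N/2$, put

$$
e_l=\frac{\sqrt{1-|z_l|^2}}{1-\bar z_lz}\prod_{l'<l}\frac{z-z_{l'}}{1-\bar z_{l'}z},\qquad e_{-l}=\bar z\,\overline{e_l}. \tag{8}
$$

These are the orthonormal Takenaka-Malmquist functions [20].

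To a function $f$ we associate the $N\times N$ matrix $\int\overline{e_l}\,f\,e_{l'}\,dp/2\pi$. Let $\mathsf n$ and $\mathsf E_j$ be the matrices of $n$ and $\hat E_j/\hat E_1$. Let $\mathsf S=\operatorname{diag}(\operatorname{sgn}l)$, and let $\mathsf e$ be the coordinate vector of $e_1=1$. Define

$$
\mathsf R_j=-\mathsf S-[\mathsf E_j,\mathsf S]\mathsf E_j^*,\qquad
\mathsf V=\mathsf R_1\cdots\mathsf R_k,\qquad
\mathsf b_j=\mathsf R_1\cdots\mathsf R_{j-1}\mathsf E_j\mathsf e,
$$

$$
\mathsf D_M=\begin{pmatrix}1+(\mathsf V-1)\mathsf n&-\mathsf b_i\\ 2\,\mathsf b_j^*\mathsf V\mathsf n&-2\cdot\mathbf 1_{j<i}\,\mathsf b_j^*\mathsf b_i\end{pmatrix}. \tag{9}
$$

The last $k/2$ columns are labeled by $i\in I_-$ and the last $k/2$ rows by $j\in I_+$, both in increasing order.

**Theorem.** *There are constants $K_0,C,c$, depending only on $k$ and $s$, with the following property. For all sites and times, all $h\ge0$ and $T>0$, and every integer $M\ge C\ell^s$, the matrix $\mathsf D_M$ has size at most $CM\ell$, and*

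$$
\big|\mathcal G-\varsigma\,\Lambda_M\det\mathsf D_M\big|\le\exp\big(-\Phi+C\ell^{2+s}-cM^{1/s}\big). \tag{10}
$$

*Moreover,*

$$
|\mathcal G|\le\exp\big(-\Phi+C\ell^{2+s}\big). \tag{11}
$$

Taking $s$ close to $1$ and $M=\lceil C(\ell^{2+s}+\ln\delta^{-1})^s\rceil$ gives the following.

**Corollary 1.** *For $\kappa>0$ and $0<\delta<1$, an error of at most $\delta e^{-\Phi}$ is achieved with a matrix of size at most $C_{k,\kappa}\,\ell\,(\ell^3+\ln\delta^{-1})^{1+\kappa}$.*

## III. The analytic properties of the phases

We call a function $f$ *regular at scale $\varrho$ with bound $U$* on a set if, at every point $p$ of that set,

$$
|f^{(q)}(p)|\le U(p)\,(K/\varrho(p))^q\,q!^s\qquad(q\ge0).
$$

Such Gevrey estimates are preserved by sums, products and analytic changes of variable, and $\eta$ satisfies them at scale $1$ [21].

**Lemma 1.** *On every arc the following hold.*

*(i) The functions $a$ and $1/a$ are regular at scale $d$, with bounds $C$ and $C(1+X/d^2)$.*

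*(ii) One has $\hat\gamma_r\asymp\min(\gamma_r,M/d)$. Both $\gamma_r$ and $\hat\gamma_r$ are regular at scale $d$, each with itself as bound.*

*(iii) On a cell with $w_{\nu r}>0$ and on its two neighbors, $\hat\gamma_rd\ge cM$ and $d\ge c/X$.*

*Proof.* Let $f$ be $\epsilon$ or a non-constant $v_i-v_j$. Then $f(p)$ is a multiple of $\sin\frac{p-p_1}2\sin\frac{p-p_2}2$ with $\operatorname{Re}p_{1,2}\in Z$. In the complex disc of radius $d/2$ about $p$ this gives $|f'/f|\le1/\sin(d/4)\le2\pi/d$. Hence

$$
|f(p')-f(p)|\le\tfrac14|f(p)|\qquad\text{for complex }p'\text{ with }|p'-p|\le d(p)/32. \tag{12}
$$

The same factorization gives $|\epsilon|\ge8Jd^2/\pi^2$. In the sectors $|\arg(\pm w)|\le\arcsin\frac14$ one has $|\tanh w|\le C$ and $|\coth w|\le C(1+1/|w|)$. Cauchy's estimates now prove (i) and the regularity of $\gamma_r$.

Since $1/d\le u'\le2/d$, the logarithms of $d$ and of any nonzero gap have bounded derivatives with respect to $u$. Therefore $\Theta_{\nu r}\asymp\gamma_rd$ on the cell $\nu$ and its neighbors. By (5),

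$$
\hat\gamma_r=\gamma_r\sum_\nu\Big(1-\frac{w_{\nu r}}{\Theta_{\nu r}}\Big)\eta_\nu,\qquad
1-\frac{w_{\nu r}}{\Theta_{\nu r}}\asymp\min\Big(1,\frac M{\Theta_{\nu r}}\Big).
$$

Neighboring coefficients in this sum are comparable. Each $\eta_\nu$ is regular at scale $d$, because $u-u(p)$ is analytic and bounded in the disc of radius $d/2$ about $p$. This proves (ii).

Finally, $w_{\nu r}>0$ forces $\Theta_{\nu r}>M$. Together with $\gamma_r\le8X$ this gives (iii). ∎

Let $L^2=L^2(dp/2\pi)$. Let $P_+$ be the projection onto the Hardy space $H^2$ spanned by $z^l$, $l\ge0$. Put $P_-=1-P_+$ and $S=P_+-P_-$, and let $\pi_0$ be the projection onto the constants.

An operator is called *negligible* if its trace norm is at most $X^Ce^{-cM^{1/s}}$. We write $\simeq$ for equality up to a negligible operator.

**Lemma 2.** *Let $f$ and $e^{i\vartheta}$ be smooth on the circle, with $\vartheta$ real. Suppose that on the support of $f$, at some scale $\varrho\ge c/X$, the function $f$ is regular with bound $X^C$, the function $\vartheta'$ is regular with bound $\vartheta'$, and $\varrho\vartheta'\ge cM$. Then $(P_-+\pi_0)fe^{i\vartheta}P_+$ is negligible.*

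*Proof.* Let $\tau$ be a lower bound for $\varrho\vartheta'$. Integrating by parts $Q$ times gives

$$
\int fe^{i\vartheta}=\int e^{i\vartheta}\Big(i\partial_p\frac1{\vartheta'}\Big)^Qf.
$$

To evaluate the last integrand at a point $p$, we may replace $f$ and $\vartheta'$ by their Taylor polynomials of degree $Q$ at $p$. Consider the disc of radius $\rho=\varrho/(4KQ^{s-1})$. Since $q!\le Q^q$ for $q\le Q$, the first polynomial is bounded there by $2X^C$, and the second differs from $\vartheta'(p)$ by at most $\vartheta'(p)/3$.

Apply Cauchy's estimate $Q$ times, shrinking the radius by $\rho/Q$ each time. This bounds the integrand by $2X^C(6KQ^s/\tau)^Q$. With $Q=\lfloor(\tau/6eK)^{1/s}\rfloor$ the integral is at most $X^Ce^{-c\tau^{1/s}}$.

For the Fourier coefficient of $z^{-l}$, $l\ge0$, replace $\vartheta$ by $\vartheta+lp$ and take $\tau=c(M+l/X)$. The operator $(P_-+\pi_0)z^{-l}P_+$ has trace norm $l+1$, and positive powers of $z$ do not contribute. Summation over $l$ proves the claim. ∎

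## IV. A bordered Fredholm determinant and its block Toeplitz form

For any system $E=(E_1,\dots,E_k)$ of smooth functions of modulus one, put

$$
R_j=-E_jSE_j^{-1},\qquad V=R_1\cdots R_k,\qquad b_j=R_1\cdots R_{j-1}E_j\in L^2.
$$

Let $\Delta[E]$ be the operator on $L^2\oplus\mathbb C^{k/2}$ given by (9), with $n,V,b_j$ in place of $\mathsf n,\mathsf V,\mathsf b_j$. Smooth functions commute with $S$ up to trace class, and $k$ is even. Hence $V-1$ and $\Delta[E]-1$ are trace class.

**Lemma 3.** *For the functions (3), $\mathcal G=\varsigma\det\Delta[E]$.*

This is Wick's theorem, and Appendix A gives the derivation. For $k=2$ it is a form of the result of [4]. Multipoint formulas for impenetrable Bosons were studied in [22].

Let $\mathfrak H=(H^2)^k$. For a matrix function $f$ let $\mathcal T(f)=P_+fP_+$ be the Toeplitz operator on $\mathfrak H$. We shall relate $\Delta[E]$ to $\mathcal T(g)$, where

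$$
g_{ij}=\big(a+\operatorname{sgn}(j-i)\big)E_j/E_i. \tag{13}
$$

Let $A:\mathfrak H\to L^2$ have the components $A_j=E_jP_+$, so that $R_j=1-2A_jA_j^*$. Let $T_0$ be the upper triangular block operator with diagonal blocks $1$ and with blocks $2A_i^*A_j$ for $i<j$. With $Y=2A^*n$ we have

$$
\mathcal T(g)=T_0-YA,\qquad T_0+T_0^*=2A^*A. \tag{14}
$$

Put $B=AT_0^{-1}$. The equation $BT_0=A$ reads $B_j=(1-2\sum_{i<j}B_iA_i^*)A_j$. By induction,

$$
B_j=R_1\cdots R_{j-1}A_j,\qquad V=1-2BA^*.
$$

The second relation in (14) then yields

$$
T_0^{-1}A^*=-B^*V,\qquad T_0^{-1}+(T_0^{-1})^*=2B^*B. \tag{15}
$$

As $T_0^{-1}$ is upper triangular, $(T_0^{-1})_{ji}=2\cdot\mathbf 1_{j<i}B_j^*B_i$ for $j\ne i$.

Let $\iota_\pm:\mathbb C^{k/2}\to\mathfrak H$ place constants in the components $I_\pm$. On $\mathfrak H\oplus L^2\oplus\mathbb C^{k/2}$ define

$$
\mathbb T=\begin{pmatrix}\mathcal T(g)&0&\iota_-\\0&1&0\\\iota_+^*&0&0\end{pmatrix}.
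$$

Then

$$
\mathbb T=\mathcal X\,(1\oplus\Delta[E])\,\mathcal Y, \tag{16}
$$

where

$$
\mathcal X=\begin{pmatrix}1&-Y&0\\0&1&0\\0&0&1\end{pmatrix}\begin{pmatrix}1&0&0\\B&1&0\\\iota_+^*T_0^{-1}&0&1\end{pmatrix},\qquad
\mathcal Y=\begin{pmatrix}T_0&Y&\iota_-\\0&1&0\\0&0&1\end{pmatrix}\begin{pmatrix}1&0&0\\-A&1&0\\0&0&1\end{pmatrix}.
$$

To check this, move the two outermost factors to the left-hand side. That side becomes the block matrix with rows $(T_0,Y,\iota_-)$, $(A,1,0)$ and $(\iota_+^*,0,0)$. By (15), the Schur complement of $T_0$ in this matrix is $\Delta[E]$.

The norms of $\mathcal X^{\pm1}$ and $\mathcal Y^{\pm1}$ are at most $C$.

## V. Deletion of the windings

**Lemma 4.** *For $M\ge C\ell^s$ there are invertible operators $U,U'$ such that*

$$
1\oplus\Delta[E]\simeq U\,(1\oplus\Delta[\hat E])\,U'.
$$

*These operators and their inverses have norms at most $X^C$. The operator $UU'-1$ is trace class, and $\det UU'=\Lambda_M$.*

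*Proof.* We divide out $\phi_1,\dots,\phi_{k-1}$ one after the other. Relations of the stated form can be composed, and their determinants multiply. It is therefore enough to treat one step $r$.

Denote the systems before and after this step by $E$ and $\tilde E$. On a given arc, call $j$ lower if $r_j\le r$ and upper otherwise. Then $E_j=\tilde E_j$ for lower $j$, and $E_j=\phi_r\tilde E_j$ for upper $j$.

*Factorization.* A principal minor of (13) equals $a$ if its order is odd and $1$ if its order is even. Indeed, after removal of the phases the submatrix is $G_0-2n\mathbf 1\mathbf 1^t$, where $(G_0)_{ij}=1+\operatorname{sgn}(j-i)$. Here $\det G_0=1$ and $\mathbf 1^tG_0^{-1}=(1,-1,1,\dots)$.

Split $g$ into blocks, with the label 1 for lower and 2 for upper indices. Since $a\ne0$ on the arc,

$$
g=(1+\xi)D(1+\zeta).
$$

Here $D$ is block diagonal with first block $g_{11}$. The only nonzero block of $\xi$ is $g_{21}g_{11}^{-1}$, and that of $\zeta$ is $g_{11}^{-1}g_{12}$. The matrix $\tilde g$ has the same $D$, while $\xi=\phi_r^{-1}\tilde\xi$ and $\zeta=\phi_r\tilde\zeta$. Thus

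$$
g=(1+\delta\xi)\,\tilde g\,(1+\delta\zeta),\qquad \delta\xi=\xi-\tilde\xi,\quad \delta\zeta=\zeta-\tilde\zeta. \tag{17}
$$

The two differences vanish outside the cells with $w_{\nu r}>0$. They are therefore smooth on the whole circle, and $\delta\xi^2=\delta\zeta^2=0$.

*Oscillation.* On the given arc let $\chi$ be the sum of the $\eta_\nu$ over those cells and their neighbors. Then $\delta\zeta=\chi\zeta-\chi\tilde\zeta$.

An entry of $\chi\zeta$ has the form $fE_j/E_i$, with $i$ lower and $j$ upper, where $f$ is $\chi$ times a polynomial in $a$ and $1/a$. The derivative of its phase is a sum of gaps, old or new, one of which has the index $r$. The same holds for $\chi\tilde\zeta$. By Lemma 1, Lemma 2 applies with $\varrho=d$.

The entries of $\chi\xi$ and $\chi\tilde\xi$ are complex conjugates of functions of this kind. We obtain

$$
(P_-+\pi_0)\,\delta\zeta\,P_+\simeq0,\qquad P_+\,\delta\xi\,(P_-+\pi_0)\simeq0. \tag{18}
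$$

*Operators.* Let $q_1=e^{\mathcal T(\delta\xi)}\oplus1$ and $q_2=e^{\mathcal T(\delta\zeta)}\oplus1$. The square $\mathcal T(\delta\zeta)^2=-P_+\delta\zeta P_-\delta\zeta P_+$ is negligible by (18), and its norm is at most one for $M\ge C\ell^s$. The exponential series gives $q_2^{\pm1}\simeq\mathcal T(1\pm\delta\zeta)\oplus1$ and $\|q_2^{\pm1}\|\le X^C$. The same argument applies to $q_1$.

Equations (17) and (18) imply

$$
\mathcal T(g)\simeq\mathcal T(1+\delta\xi)\mathcal T(\tilde g)\mathcal T(1+\delta\zeta),\qquad
\mathcal T(\delta\xi)\iota_-\simeq0,\qquad \iota_+^*\mathcal T(\delta\zeta)\simeq0.
$$

Hence $\mathbb T\simeq q_1\tilde{\mathbb T}q_2$. By (16), the required relation holds with $U=\mathcal X^{-1}q_1\tilde{\mathcal X}$ and $U'=\tilde{\mathcal Y}q_2\mathcal Y^{-1}$.

Put $q=\mathcal X\mathcal Y$ and $\tilde q=\tilde{\mathcal X}\tilde{\mathcal Y}$. Then $UU'$ is similar to $q_1\tilde qq_2q^{-1}$. Appendix B shows that this operator differs from $1$ by trace class and that, exactly,

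$$
\det(q_1\tilde qq_2q^{-1})=\exp\int\frac{dp}{2\pi}\,\omega_r\ln\det g_{11}. \tag{19}
$$

Since $\det g_{11}$ is $a$ for odd $r$ and $1$ for even $r$, the product over $r$ equals $\Lambda_M$. ∎

## VI. Reduction to a finite matrix and the error estimate

### A. The finite matrix

Dividing all $\hat E_j$ by $\hat E_1$ conjugates $\Delta[\hat E]$ by a unitary operator. We absorb it into $U$ and $U'$ and assume from now on that $\hat E_1=1$.

**Lemma 5.** *If $K_0$ is a sufficiently large constant, then $\Delta[\hat E]\simeq\Delta_M$ for an operator $\Delta_M$ with $\det\Delta_M=\det\mathsf D_M$ and $\|\Delta_M-1\|_1\le CM\ell$.*

*Proof.* Let $\mathcal B=e^{i\beta}=\prod_l(z-z_l)/(1-\bar z_lz)$. The functions (8) span $\mathcal K=\mathcal B^{-1}H^2\ominus\mathcal BH^2$ [20]. The projection $\Pi$ onto $\mathcal K$ commutes with $S$, and

$$
1-\Pi=\mathcal BP_+\mathcal B^{-1}+\mathcal B^{-1}P_-\mathcal B. \tag{20}
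$$

Put $\varrho=d+1/X$. The derivative $\beta'$ is $K_0M$ times the sum of the Poisson kernels

$$
\frac{1-\rho^2}{(1-\rho e^{i(p-x)})(1-\rho e^{-i(p-x)})},\qquad \rho=1-2^{-\mu},\quad x\in Z.
$$

For real $p$ each factor in the denominator has modulus at least $c\varrho$. It changes by a bounded ratio in a complex disc whose radius is a small multiple of $\varrho$. So $\beta'$ is regular at scale $\varrho$ with bound $\beta'$. The term with $x$ nearest to $p$ and $2^{-\mu}\asymp\varrho$ gives $\beta'\ge cK_0M/\varrho$.

The functions $\hat v_j=-i\hat E_j'/\hat E_j$ are regular at scale $\varrho$ with bound $CM/\varrho$. For $d\ge c/X$ this follows from Lemma 1(ii). For smaller $d$, Lemma 1(iii) shows that $\hat v_j=v_j-v_1$, and this function and all its derivatives are bounded by $8X$.

None of these constants depends on $K_0$. Choose $K_0$ so that $\beta'\ge2|\hat v_j|$. Lemma 2 with $f=1$ then gives

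$$
(P_-+\pi_0)\,\mathcal B\hat E_j^{\pm1}P_+\simeq0.
$$

Combining these relations and their adjoints with (20), we find

$$
P_\mp\hat E_jP_\pm\simeq\Pi P_\mp\hat E_jP_\pm\Pi,\qquad \hat E_j\pi_0\simeq\Pi\hat E_j\pi_0.
$$

In particular $[\hat E_j,S]\simeq\Pi[\hat E_j,S]\Pi$. The operator $\hat R_j+S=-[\hat E_j,S]\hat E_j^{-1}$ is thus changed negligibly by a factor $\Pi$ on the left. Being self-adjoint, it is also changed negligibly by a factor $\Pi$ on the right. Hence $\hat R_j\simeq\mathsf R_j\oplus(-S)$ on $\mathcal K\oplus\mathcal K^\perp$, where $\|\mathsf R_j\|\le3$.

It follows that $\hat V\simeq\mathsf V\oplus1$ and $\hat b_j\simeq\mathsf b_j$. Define $\Delta_M$ by making these two replacements in $\Delta[\hat E]$. Then $\Delta_M-1$ has norm at most $C$ and range in $\mathcal K\oplus\mathbb C^{k/2}$. The compression of $\Delta_M$ to this space is $\mathsf D_M$. Both claims follow. ∎

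### B. Proof of the theorem

The usual perturbation bound for $\det\Delta_M$ loses a factor $e^{CM\ell}$, which outweighs the gain $e^{-cM^{1/s}}$. We avoid this loss by using the construction twice, first with a small value $M_0$ and then with $M$.

Write $\Delta$ for $1\oplus\Delta[E]$. By Lemmas 4 and 5,

$$
\Delta=U_M(1\oplus\Delta_M)U_M'+\mathcal R_M,\qquad \|\mathcal R_M\|_1\le X^Ce^{-cM^{1/s}}. \tag{21}
$$

Here $\det U_MU_M'=\Lambda_M$, and $\|U_M^{-1}\|\,\|U_M'^{-1}\|\le X^{C_1}$ with $C_1$ independent of $M$. By Lemma 1,

$$
\Phi+\ln|\Lambda_M|=-\sum_{r\ \mathrm{odd}}\int\frac{dp}{2\pi}\hat\gamma_r\ln|a|
\le CM\int\frac{\ell+|\ln d|}{d+1/X}\,dp\le CM\ell^2. \tag{22}
$$

Choose $M_0=\lceil C\ell^s\rceil$ so large that (21) holds with $\|\mathcal R_M\|_1\le X^{-C_1}$ for all $M\ge M_0$.

Let $\mathcal R$ be any operator with $\|\mathcal R\|_1\le X^{-C_1}$. Equation (21) with $M=M_0$ gives

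$$
\det(\Delta+\mathcal R)=\Lambda_{M_0}\det\Big(1\oplus\Delta_{M_0}+U_{M_0}^{-1}(\mathcal R_{M_0}+\mathcal R)U_{M_0}'^{-1}\Big).
$$

We apply the inequality $|\det(1+F)|\le e^{\|F\|_1}$ together with Lemma 5 and (22). The result is

$$
|\det(\Delta+\mathcal R)|\le|\Lambda_{M_0}|\,e^{CM_0\ell+2}\le\exp(-\Phi+C\ell^{2+s}). \tag{23}
$$

The case $\mathcal R=0$ and Lemma 3 prove (11).

Now let $M\ge M_0$ and consider the entire function $f(w)=\det(\Delta-w\mathcal R_M)$. It satisfies $\varsigma f(0)=\mathcal G$ and $f(1)=\Lambda_M\det\mathsf D_M$. The bound (23) holds for $|w|\le X^{-C_1}/\|\mathcal R_M\|_1$. By the Schwarz lemma,

$$
|f(1)-f(0)|\le2X^{C_1}\|\mathcal R_M\|_1\exp(-\Phi+C\ell^{2+s}).
$$

This proves (10). ∎

## VII. The cost of the evaluation

The integrals entering $\mathsf D_M$ contain few oscillations, so the matrix is also cheap to set up.

**Corollary 2.** *Fix $k$. Let $m_j$, $Jt_j$, $h/J$ and $T/J$ be rational numbers given with at most $b$ binary digits. Then $\Phi$ and $e^{\Phi}\mathcal G$ can be computed to within $2^{-b}$ by a deterministic algorithm in time polynomial in $b$.*

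*Proof.* Take $s=2$ and $\ell\le Cb$. By (10), a value of $M$ polynomial in $b$ suffices. We have $\|\mathsf D_M\|\le C$ and, by (22), $e^\Phi|\Lambda_M|\le e^{CM\ell^2}$. So it is enough to know the integrals in (4), (7), $\mathsf n$ and $\mathsf E_j$ to $P=C(b+M\ell^2)$ binary places. The remaining linear algebra takes polynomial time.

For $x\in Z$ the number $e^{ix}$ is algebraic, of degree at most four and height $2^{O(b)}$. Distinct points of $Z$ are therefore at least $2^{-O(b)}$ apart, and the arcs can be determined in polynomial time. The slack in (5) allows $w_{\nu r}$ to be chosen from an approximate value of $\Theta_{\nu r}$. By Lemma 1(iii), only $O(\ell)$ cells have to be examined.

All integrands are regular at scale $d/N$ with bound $X^C(1+|\ln d|)$. For $n$, $\ln|a|$, the gaps and the phases $\hat E_j/\hat E_1$, this follows from Lemma 1 and its proof. The functions (8) are analytic and bounded by $C\sqrt X$ in discs of radius $cd/N$, since each Blaschke factor is bounded there by $1+C/N$.

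Discard the set $d<2^{-2P}$ and divide the rest into $O(NP^2)$ intervals of length at most $cd/(NP)$. On each of them, interpolation at $2P$ points approximates the integrand to within $2^{-2P}$ times its bound. Integrating the interpolants gives the required precision. The values of $\phi_r$ at the nodes are obtained by the same rule. ∎

## VIII. Comparison with asymptotic formulae

For $\langle\sigma^-_0(0)\sigma^+_m(t)\rangle$, equation (4) becomes

$$
\Phi=-\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,|m-4Jt\sin p|\,\ln\Big|\tanh\frac{\epsilon(p)}{2T}\Big|,
$$

which is the exponent of Its et al. [5]. For $0<h<4J$, the quantity $e^\Phi|\mathcal G|$ tends to a constant on space-like rays [7] and behaves as a power of $t$ on generic time-like rays [5]. In these regimes Corollary 1 bounds the true relative error. The same size estimate gives relative error $\delta$ whenever $|\mathcal G|\ge e^{-\Phi-C\ell^3}$.

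We do not prove a general lower bound on $|\mathcal G|$. The function can be much smaller than its envelope, for instance at equal times for $h>4J$. There (10) controls the error only on the scale $e^{-\Phi}$.

The power of $t$ found in [5] diverges on the ray where a saddle point meets a Fermi point. The estimates (10) and (11) hold on that ray, on the light cone $m=4Jt$ and at $h=4J$, with the same constants as elsewhere. For $T\le J$ the functions $\hat E_j$ and the basis (8) can be chosen independently of $T$. The accumulation of thermal poles at the Fermi points, which constrains the contours of [12], thus has no effect on the size of the matrix.

For $k>2$, the sum $\sum_{r\ \mathrm{odd}}\gamma_r$ measures the set of classical trajectories of a given momentum that cross an odd number of Jordan-Wigner strings. The exponent (4) is therefore the natural extension of the semiclassical and hydrodynamic pictures of the two-point function [23,24]. Equation (11) proves that every multi-time correlation function decays at least at this rate. For an out-of-time-ordered product of two pairs of coinciding points the odd gaps vanish, so that $\Phi=0$ and $\Lambda_M=1$.

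## IX. Summary and conclusion

We have reduced all equilibrium spin correlation functions of the XX chain to determinants of polylogarithmic size, with a uniform error bound on the scale of the thermal envelope. The Pfaffian method needs a matrix whose size is linear in distance and time, so the saving is exponential. Compared with [12], the representation needs no choice of contour, has a proven error bound in every regime, and is not restricted to two spins.

We have not optimized the constants or the powers of $\ell$, and the method has not been tested numerically. At moderate times the existing schemes may well be faster. The argument uses Wick's theorem and does not extend directly to the XXZ chain.

## Appendix A: Derivation of the bordered determinant

A one-dimensional spin chain with finite-range interaction has a unique KMS state at each $T>0$ [25]. We may therefore take the thermodynamic limit along open chains on the sites $-L,\dots,L$.

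Let $\Gamma(W)$ be the multiplicative second quantization of a one-particle operator $W$. Let $S_m$ equal $-1$ on the sites $l<m$ and $+1$ on the others. Put

$$
\sigma^-_m=(-1)^mc_m^\dagger\Gamma(S_m),\qquad \sigma^+_m=(-1)^mc_m\Gamma(S_m).
$$

If site $l$ is identified with $z^l$, then (1) is, up to a constant, the free Hamiltonian whose one-particle operator $\epsilon_L$ is the compression of $\epsilon$. In this appendix $n$ is the Fermi function of $\epsilon_L$, and

$$
E_j=e^{it_j\epsilon_L}z^{m_j},\qquad -R_j=e^{it_j\epsilon_L}S_{m_j}e^{-it_j\epsilon_L}.
$$

Move all strings to the right. The product in (2) becomes $(-1)^{\sum m_j}\psi_1\cdots\psi_k\Gamma(V)$. Here $\psi_j$ creates, for $j\in I_-$, or annihilates, for $j\in I_+$, a particle in the state $f_j=(-1)^{j-1}b_j$.

If $1+W$ is invertible, the functional $O\mapsto\operatorname{tr}(\Gamma(W)O)/\det(1+W)$ obeys Wick's theorem with

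$$
\langle c^\dagger(f)c(f')\rangle=\langle f',W(1+W)^{-1}f\rangle.
$$

This is standard for positive $W$ and extends to all $W$ by analyticity. Take $W=Ve^{-\epsilon_L/T}$ and put $\mathcal M=1+(V-1)n$. Then $W(1+W)^{-1}=Vn\mathcal M^{-1}$ and $\langle\Gamma(V)\rangle=\det\mathcal M$. Hence

$$
\mathcal G=(-1)^{\sum m_j}\operatorname{sgn}(i_1,j_1,\dots)\,\det\mathcal M\,
\det_{j\in I_+,\,i\in I_-}\big\langle f_j,(Vn\mathcal M^{-1}-\mathbf 1_{j<i})f_i\big\rangle.
$$

Replacing every $f_j$ by $b_j$ gives the sign $(-1)^{k(k-1)/2}=(-1)^{k/2}$. Twice the resulting matrix is the Schur complement of $\mathcal M$ in $\Delta[E]$. Thus $\mathcal G=\varsigma\det\Delta[E]$. Continuity in the fugacity removes the assumption that $\mathcal M$ is invertible.

As $L\to\infty$, the operators $n$ and $e^{it\epsilon_L}$ converge strongly. Furthermore,

$$
R_j+S_{m_j}=-i\int_0^{t_j}e^{it\epsilon_L}[\epsilon_L,S_{m_j}]e^{-it\epsilon_L}\,dt,
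$$

and for large $L$ the commutator is a fixed operator of rank two. So $V-1$ converges in trace norm and the vectors $b_j$ converge in norm. The determinant converges as well, which proves Lemma 3.

## Appendix B: The factor due to the deleted windings

**A trace formula.** Consider operators of the form $F=\mathcal T(f)\oplus c_F1+\text{trace class}$ on $\mathfrak H\oplus(L^2\oplus\mathbb C^{k/2})$, where $c_F$ is a number and the symbol $f$ is smooth. They form an algebra in which symbols multiply. If $c_F=0$, set

$$
\operatorname{Tr}F=\operatorname{tr}\big(F-\mathcal T(f)\oplus0\big).
$$

An invertible element with $c_F=1$ and invertible symbol $G$ is called a lift of $G$. By (16), $q$ and $\tilde q$ are lifts of $g$ and $\tilde g$. The operators $q_1$ and $q_2$ are lifts of $1+\delta\xi$ and $1+\delta\zeta$. By (17), $q_1\tilde qq_2q^{-1}-1$ is trace class.

For smooth scalar functions one has the Helton-Howe formula [26]

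$$
\operatorname{tr}[\mathcal T(f_1),\mathcal T(f_2)]=\frac1{2\pi i}\int f_1f_2'\,dp,
$$

which can be checked on powers of $z$. Let $Q$ be a lift of $G$ and let $c_F=0$. Apply the formula entry by entry to $QFQ^{-1}-F=[Q,FQ^{-1}]$. Trace class parts do not contribute to the trace of a commutator, so

$$
\operatorname{Tr}(QFQ^{-1})=\operatorname{Tr}F+\mathfrak c(G,f),\qquad
\mathfrak c(G,f)=-\frac1{2\pi i}\int\operatorname{tr}(G^{-1}G'f)\,dp. \tag{B1}
$$

**A deformation.** Replace $n$ by $\lambda n$, and let $\lambda$ run from $0$ to $1$ through the lower half plane. Then $1-2\lambda n$ never vanishes on the arcs. The factorization (17) and the four lifts depend smoothly on $\lambda$.

A dot will denote $\partial_\lambda$. For a family of lifts put $\mathfrak a(Q)=\operatorname{Tr}(\dot QQ^{-1})$. By (B1),

$$
\mathfrak a(Q_1Q_2)=\mathfrak a(Q_1)+\mathfrak a(Q_2)+\mathfrak c(G_1,\dot G_2G_2^{-1}).
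$$

We have $\mathfrak a(q_1)=\mathfrak a(q_2)=0$. This follows from (B1) and the identity $(\partial_\lambda e^F)e^{-F}=\int_0^1e^{xF}\dot Fe^{-xF}dx$, because the product of two matrices with the block shape of $\xi$, or of $\zeta$, is zero.

With $y=\dot gg^{-1}$ and $\tilde y=\dot{\tilde g}\tilde g^{-1}$ we obtain

$$
\partial_\lambda\ln\det(q_1\tilde qq_2q^{-1})=\mathfrak a(\tilde q)-\mathfrak a(q)+\mathfrak c(1+\delta\xi,\tilde y)+\mathfrak c\big((1+\xi)D(1+\tilde\zeta),\,\delta\dot\zeta\big). \tag{B2}
$$

**The first two terms.** The lift $q=\mathcal X\mathcal Y$ depends on $\lambda$ only through the replacement $Y\to\lambda Y$. Multiplying out, one finds that the diagonal blocks of $\dot qq^{-1}$ are

$$
-YB+\lambda(YB)^2,\qquad BY-\lambda(BY)^2,\qquad 0.
$$

The operator $BY=(1-V)n$ is trace class. The two squares are therefore trace class, and their traces cancel.

Up to trace class, $B_j=(-1)^{j-1}\mathcal T(E_j)$ and $A_j^*n=\mathcal T(nE_j^{-1})$. Since $y$ is the symbol of $-YB$, it follows that $y_{jj}=2(-1)^jn$ and $\operatorname{tr}y=0$. With $v_j=-iE_j'/E_j$,

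$$
\mathfrak a(q)=2\sum_j\operatorname{tr}[B_j,A_j^*n]=\sum_j\int\frac{dp}{2\pi}\,v_j\,y_{jj}.
$$

Let $\pi_1$ be the projection onto the lower indices. The difference $\tilde v_j-v_j$ is $-\omega_r$ for upper $j$ and zero otherwise. Using $\operatorname{tr}y=0$, we get

$$
\mathfrak a(\tilde q)-\mathfrak a(q)=\int\frac{dp}{2\pi}\,\omega_r\operatorname{tr}(\pi_1y). \tag{B3}
$$

**The last two terms.** The factorization of $g$ gives

$$
y=\dot\xi+(1+\xi)\big(\dot DD^{-1}+D\dot\zeta D^{-1}\big)(1-\xi), \tag{B4}
$$

and likewise for $\tilde y$. By the block shapes, the matrix traces in the two $\mathfrak c$ terms of (B2) reduce to $\operatorname{tr}(\delta\xi'D\dot{\tilde\zeta}D^{-1})$ and $\operatorname{tr}(\xi'D\,\delta\dot\zeta\,D^{-1})$. Their sum is

$$
\operatorname{tr}(\xi'D\dot\zeta D^{-1})-\operatorname{tr}(\tilde\xi'D\dot{\tilde\zeta}D^{-1})=-i\omega_r\operatorname{tr}(\xi D\dot\zeta D^{-1}).
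$$

Here we used $\xi=\phi_r^{-1}\tilde\xi$, $\zeta=\phi_r\tilde\zeta$ and $\phi_r'=i\omega_r\phi_r$. Equation (B4) also shows that

$$
\operatorname{tr}(\xi D\dot\zeta D^{-1})=\partial_\lambda\ln\det g_{11}-\operatorname{tr}(\pi_1y).
$$

The contribution of the last term cancels (B3), and (B2) becomes

$$
\partial_\lambda\ln\det(q_1\tilde qq_2q^{-1})=\int\frac{dp}{2\pi}\,\omega_r\,\partial_\lambda\ln\det g_{11}. \tag{B5}
$$

**The initial value.** At $\lambda=0$,

$$
q=\begin{pmatrix}T_0&0&\iota_-\\0&1&B\iota_-\\\iota_+^*&0&1+\iota_+^*T_0^{-1}\iota_-\end{pmatrix}.
$$

The Schur complement of $T_0$ is unipotent. Thus $q$ equals $T_0\oplus1$ times a finite-rank perturbation of the identity with determinant one. The same holds for $\tilde q$.

At $\lambda=0$ the matrix $g$ is upper unitriangular in the original order $1,\dots,k$. Consequently $\delta\xi$ and $\delta\zeta$ are strictly upper triangular in that order. The operator $e^{\mathcal T(\delta\xi)}\tilde T_0e^{\mathcal T(\delta\zeta)}T_0^{-1}$ is then block upper unitriangular and has determinant one.

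Integrating (B5) from $0$ to $1$ proves (19), with the branch of the logarithm specified in (7).

## References

[1] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[2] B. M. McCoy, E. Barouch and D. B. Abraham, Phys. Rev. A **4**, 2331 (1971).

[3] O. Derzhko, T. Krokhmalskii and J. Stolze, J. Phys. A **33**, 3063 (2000).

[4] F. Colomo, A. G. Izergin, V. E. Korepin and V. Tognetti, Theor. Math. Phys. **94**, 11 (1993).

[5] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Phys. Rev. Lett. **70**, 1704 (1993).

[6] X. Jie, Ph.D. thesis, Indiana University-Purdue University Indianapolis (1998).

[7] F. Göhmann, K. K. Kozlowski and J. Suzuki, arXiv:1908.11555.

[8] F. Göhmann, K. K. Kozlowski and J. Suzuki, arXiv:1905.04922.

[9] F. Göhmann, K. K. Kozlowski and M. D. Minin, arXiv:2608.16727; F. Göhmann, K. K. Kozlowski, M. D. Minin and A. Weiße, arXiv:2611.08350.

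[10] O. Gamayun, arXiv:2610.18750.

[11] N. Hout, K. Miyahara, D. Newland and M. Yattselev, arXiv:2606.24830.

[12] F. Göhmann, K. K. Kozlowski, J. Sirker and J. Suzuki, *Equilibrium dynamics of the XX chain*, Phys. Rev. B **100**, 155428 (2019), arXiv:1906.03143.

[13] F. Bornemann, Math. Comp. **79**, 871 (2010).

[14] S. Olver and T. Trogdon, Comm. Pure Appl. Math. **67**, 1353 (2014), arXiv:1205.5604.

[15] J. Thoenniss, I. Vilkoviskiy and D. A. Abanin, arXiv:2409.08816.

[16] Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li and L. Lin, arXiv:2603.25708.

[17] P. Deift and X. Zhou, Ann. Math. **137**, 295 (1993).

[18] G. G. Varzugin, J. Math. Phys. **37**, 5869 (1996); Y. Do, arXiv:0910.2533.

[19] A. Pressley and G. Segal, *Loop Groups* (Oxford University Press, 1986).

[20] S. R. Garcia, J. Mashreghi and W. T. Ross, *Introduction to Model Spaces and their Operators* (Cambridge University Press, 2016).

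[21] L. Rodino, *Linear Partial Differential Operators in Gevrey Spaces* (World Scientific, 1993).

[22] N. A. Slavnov, Theor. Math. Phys. **106**, 131 (1996).

[23] S. Sachdev and A. P. Young, Phys. Rev. Lett. **78**, 2220 (1997).

[24] G. Del Vecchio Del Vecchio and B. Doyon, arXiv:2111.08420.

[25] H. Araki, Commun. Math. Phys. **44**, 1 (1975).

[26] J. W. Helton and R. E. Howe, in Lecture Notes in Mathematics, Vol. 345 (Springer, 1973), p. 141.
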